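# Tight Approximability of Eulerian Strong Component Arc Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eulerian Strong Component Arc Deletion (ESCAD) asks for a smallest set of arcs whose removal from a digraph makes every strong component Eulerian. Blažej, Jana, Ramanujan and Strulo [IPEC 2024] proved that the problem is W[1]-hard when parameterized by the solution size $k$, and asked about (FPT) approximation algorithms. We answer this question: on $n$-vertex digraphs, the best achievable ratio is $n^{1\pm o(1)}$, in polynomial time and in FPT time alike. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no FPT algorithm distinguishes optimum at most $k$ from optimum larger than $g(k)\,n^{1-\varepsilon}$, for any computable $g$ and any $\varepsilon>0$. On the other hand, a reduction to Directed Subset Feedback Arc Set gives ratio $O(n\log n\log\log n)$ in polynomial time, even for multigraphs. The lower bound uses two long gadgets of constant width, in which balance propagates a flow value from any undamaged part to the whole gadget. The same gadgets give nearly linear hardness factors for digraphs of bounded degree, for planar digraphs, and for the parameter treewidth. All lower bounds also hold for vertex deletion.

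## 1 Introduction

Many cut problems in digraphs ask for few deletions that give every strong component a simple structure. The basic example is Directed Feedback Arc Set, where the components must be single vertices. In Eulerian Strong Component Arc Deletion (ESCAD) they must be Eulerian. Cechlárová and Schlotter [3] introduced this problem in their work on housing markets, and asked whether it is fixed-parameter tractable in the solution size $k$. The question was repeated in [7, 10]. The answer is positive for tournaments [5]. Göke, Marx and Mnich [10] showed that the vertex-deletion variant is W[1]-hard, and Blažej, Jana, Ramanujan and Strulo [1] proved the same for ESCAD.

These results leave room for approximation. Directed Feedback Arc Set has an $O(\log n\log\log n)$-approximation [8], and Directed Odd Cycle Transversal has a factor-2 FPT-approximation although it is W[1]-hard [12]. The first open problem listed in [1] is the design of (FPT) approximation algorithms for ESCAD. Our main result rules out every ratio that depends on $k$ alone, and much more.

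For a digraph $D$, let $\mathrm{opt}(D)$ be the size of a smallest solution and let $n$ be the number of vertices.

**Theorem 1.** *Let $\varepsilon>0$ and let $g$ be a computable function. It is W[1]-hard, with parameter $k$, to distinguish $\mathrm{opt}(D)\le k$ from $\mathrm{opt}(D)>g(k)\,n^{1-\varepsilon}$. Under ETH, this cannot be done in time $f(k)\,n^{o(k/\log k)}$ for any computable $f$.*

The second statement extends the running-time bound of [1] from exact algorithms to approximation algorithms. Large gaps also remain on restricted inputs.

**Theorem 2.** *There is a constant $\delta>0$ such that the following hold for every $0<\varepsilon<1/2$.*

1. *On digraphs of maximum total degree at most 32, it is NP-hard to distinguish $\mathrm{opt}(D)\le n^{\varepsilon}$ from $\mathrm{opt}(D)\ge\delta n$.*
2. *On planar digraphs, it is NP-hard to distinguish $\mathrm{opt}(D)\le n^{\varepsilon}$ from $\mathrm{opt}(D)>n^{1-\varepsilon}$.*
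3. *With the treewidth of the underlying graph as parameter, it is W[1]-hard to distinguish $\mathrm{opt}(D)\le n^{\varepsilon}$ from $\mathrm{opt}(D)>n^{1-\varepsilon}$.*

The digraphs in Theorems 1 and 2 have no parallel arcs, no 2-cycles and at most $2n$ arcs. Both theorems remain true if vertices are deleted instead of arcs.

Our last result shows that the exponent in these bounds is correct. This is not automatic: deleting all arcs only guarantees ratio $O(n^2)$ in simple digraphs, and no function of $n$ in multigraphs.

**Theorem 3.** *Let $L\le n$ be the length of a longest cycle of the input digraph. ESCAD can be approximated within $O(L\log n\log\log n)$ in polynomial time, and within $2L$ in FPT time with parameter $\mathrm{opt}(D)+L$.*

### 1.1 Hardness results

Call an arc *active* if it lies on a cycle. All strong components are Eulerian exactly when the active arcs form a circulation. Suppose that a long chain of small segments joins two vertices. Every segment then carries the same net number of active arcs. A small solution leaves some segment untouched, and that segment restricts the value carried by the whole chain.

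We use two kinds of segments.

- A segment with two forward paths and one backward path is strongly connected. All its arcs are active, so the chain carries exactly one unit.
- A segment with $c$ forward paths and no backward path has either all paths active or none. The chain carries $0$ or $c$ units, and it can be switched off by $c$ deletions, regardless of its length.

These chains simulate flow problems in which every arc is used fully or not at all (compare All-or-Nothing Flow [2]). The cost of an intended solution does not depend on the length of the chains, while the cost of any deviation is proportional to that length.

The chains are variants of the imbalance gadget and the path gadget of Blažej et al. [1]. Two changes produce the gap. First, the width of their imbalance gadget grows with the budget. We show that constant width suffices, which makes the gap nearly linear in the size of the digraph and also protects against vertex deletion. Second, their edge test can be used by one endpoint alone at a small extra cost, so their reduction needs a tight budget. We route both endpoints through a common chain of capacity two. A no-instance then has no feasible all-or-nothing flow of any cost.

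### 1.2 Approximation algorithm

Deleting an extra arc can turn a solution into a non-solution. To remove this difficulty, we fix a largest balanced set of arcs and decompose it into cycles. We then delete these cycles only as whole units, and require all other arcs to become inactive. This is a weighted instance of Directed Subset Feedback Arc Set. An exchange argument shows that the restriction increases the optimum by a factor of at most $2L$. We solve the resulting instance with the algorithms of Even et al. [8] and Chitnis et al. [4].

## 2 Preliminaries

**Digraphs.** Digraphs may have parallel arcs but no loops, and cycles are directed and simple. We write $V(D)$ and $A(D)$ for the vertices and arcs of $D$. A set of arcs is *balanced* if every vertex has as many incoming as outgoing arcs in it. Such a set can be partitioned into cycles in polynomial time.

An arc is *active* if it lies on a cycle, or equivalently, if its ends are in the same strong component. We call $D$ *good* if its active arcs form a balanced set. Thus $D$ is good if and only if all its strong components are Eulerian.

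> **ESCAD**
> *Instance:* A digraph $D$ and an integer $k$.
> *Parameter:* $k$.
> *Question:* Is there a set $X\subseteq A(D)$ with $|X|\le k$ such that $D-X$ is good?

A *mixed solution* is a set $S\subseteq V(D)\cup A(D)$ such that $D-S$ is good. Our soundness proofs apply to mixed solutions, so they cover arc deletion and vertex deletion together.

**Networks.** A *network* $N$ is a digraph whose arcs are divided into *fixed* and *optional* arcs. Every arc $a$ has a positive integer capacity $c(a)$, and fixed arcs have capacity 1. The *size* of $N$ is its number of vertices plus the sum of all capacities. We assume that $N$ has at least one arc.

Let $F$ be a set of optional arcs, and let $c(F)$ be its total capacity. We say that $F$ is *feasible at* a vertex $v$ if, among the fixed arcs and the arcs of $F$, the total capacity entering $v$ equals the total capacity leaving $v$. The set $F$ is *feasible* if it is feasible at every vertex.

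**Parameterized complexity.** We refer to [6] for the classes FPT and W[1] and for the Exponential Time Hypothesis (ETH). An FPT-approximation with ratio $\rho$ runs in time $f(k)|D|^{O(1)}$, and distinguishes $\mathrm{opt}(D)\le k$ from $\mathrm{opt}(D)>\rho k$.

An instance of Partitioned Subgraph Isomorphism (PSI) consists of undirected graphs $G$ and $H$ and a partition $(V_i)_{i\in V(H)}$ of $V(G)$. A solution chooses vertices $v_i\in V_i$ such that $v_iv_j\in E(G)$ for every $ij\in E(H)$. We may assume that $H$ has no isolated vertices, and that every edge of $G$ joins classes $V_i,V_j$ with $ij\in E(H)$. PSI generalizes Multicolored Clique, so it is W[1]-hard with parameter $h=|E(H)|$. We also use the following bound.

**Theorem 4** (Marx [13, Corollary 6.3]). *Under ETH, PSI cannot be solved in time $f(h)\,|V(G)|^{o(h/\log h)}$ for any function $f$.*

## 3 Hardness of FPT-Approximation

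Section 3.1 states the two steps of the reduction and derives Theorem 1 from them. The steps are proved in Sections 3.2 and 3.3.

### 3.1 Reduction summary

The first step expresses PSI as a network. We need part (b) with $r>0$ only for Theorem 2.

**Lemma 5.** *Given an instance $(G,H)$ of PSI with $h=|E(H)|$, one can construct in polynomial time a network $N$ with capacities in $\{1,2\}$ such that:*

- *(a) If the instance has a solution, then $N$ has a feasible set $F$ with $c(F)\le 10h$.*
- *(b) Suppose some set of optional arcs is feasible at all but $r$ vertices of $N$. Then there are a set $I\subseteq V(H)$ with $|V(H)\setminus I|\le 2r$ and vertices $v_i\in V_i$, $i\in I$, such that $v_iv_j\in E(G)$ for every edge $ij$ of $H[I]$.*

The second step turns a network into a digraph. The integer $\ell$ affects only the cost of deviating from the network.

**Lemma 6.** *Given a network $N$ of size $s$ and an integer $\ell\ge1$, one can construct in time polynomial in $s\ell$ a digraph $D(N,\ell)$ with $n$ vertices, where $\ell\le n\le 22s\ell$. It has no parallel arcs, no 2-cycles and at most $2n$ arcs. Moreover:*

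- *(a) If $F$ is feasible in $N$, then $D(N,\ell)$ can be made good by deleting $c(F)$ arcs, and also by deleting $|F|$ vertices.*
- *(b) If $S$ is a mixed solution of $D(N,\ell)$, then some set of optional arcs is feasible at all but at most $2\lfloor |S|/\ell\rfloor$ vertices of $N$.*

**Corollary 7.** *Fix $0<\varepsilon<1$. Given a network $N$ of size $s$ and an integer $\gamma\ge1$, one can choose $\ell$ polynomial in $s\gamma$ so that $D=D(N,\ell)$ has the following properties.*

- *If $N$ has a feasible set $F$, then $\mathrm{opt}(D)\le c(F)\le n^\varepsilon$. The same bound holds for vertex deletion.*
- *If $N$ has no feasible set, then every mixed solution has more than $\gamma n^{1-\varepsilon}$ elements.*

*Proof.* Let $t=\lfloor1/\varepsilon\rfloor+1$ and $\ell=(22s\gamma)^t$. The first claim follows from Lemma 6(a), because $|F|\le c(F)\le s\le\ell^{1/t}\le n^\varepsilon$.

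If $N$ has no feasible set, then Lemma 6(b) shows that every mixed solution has at least $\ell$ elements. The second claim follows from
$$\gamma n^{1-\varepsilon}\le 22s\gamma\,\ell^{1-\varepsilon}=\ell^{1/t+1-\varepsilon}<\ell. \qquad\square$$

*Proof of Theorem 1.* We may assume that $\varepsilon<1$ and that $g$ takes positive integer values. Given an instance of PSI, set $k=10h$ and construct the network $N$ of Lemma 5. Apply Corollary 7 with $\gamma=g(k)$ to obtain $D$.

If the instance has a solution, then $\mathrm{opt}(D)\le k$ by Lemma 5(a). Otherwise, Lemma 5(b) with $r=0$ shows that $N$ has no feasible set, and hence $\mathrm{opt}(D)>g(k)n^{1-\varepsilon}$.

The running time and the size of $D$ are polynomial in $g(k)$ and the input size, with an exponent that depends only on $\varepsilon$. Hence this is a parameterized reduction. Since $k=10h$, the bound under ETH follows from Theorem 4. $\square$

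### 3.2 Constructing the network

*Proof of Lemma 5.* For each $i\in V(H)$, let $d_i$ be its degree, and number the edges at $i$ by $1,\dots,d_i$. Create two vertices $s_i,t_i$ and a fixed arc $t_i\to s_i$. All remaining arcs are optional. For each $v\in V_i$, create vertices $v^0,\dots,v^{d_i}$ and unit-capacity arcs $s_i\to v^0$ and $v^{d_i}\to t_i$.

Let $e=vw$ be an edge of $G$ with $v\in V_i$ and $w\in V_j$. Suppose that $ij$ is the $p$-th edge at $i$ and the $q$-th edge at $j$. Create vertices $x_e,y_e$, an arc $x_e\to y_e$ of capacity 2, and four unit-capacity arcs
$$v^{p-1}\to x_e,\qquad w^{q-1}\to x_e,\qquad y_e\to v^{p},\qquad y_e\to w^{q}.$$
We call these five arcs the *test* of $e$.

For (a), let $(v_i)$ be a solution. Let $F$ consist of the arcs $s_i\to v_i^0$ and $v_i^{d_i}\to t_i$ for all $i$, together with the tests of $v_iv_j$ for all $ij\in E(H)$. One unit enters and leaves each $s_i$, $t_i$ and $v_i^p$. Two units enter and leave the vertices $x_e,y_e$ of each chosen test, and no other vertex is used. Thus $F$ is feasible, and
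$$c(F)=2|V(H)|+6h\le10h.$$

For (b), let $F$ be feasible at all but $r$ vertices. Let $I$ consist of those $i$ for which $F$ is feasible at each of the following:

- the vertex $s_i$;
- all vertices $v^p$ with $v\in V_i$;
- the vertices $x_e$ and $y_e$, for all edges $e$ with an end in $V_i$.

Each vertex of $N$ occurs in this list for at most two indices. Hence $|V(H)\setminus I|\le2r$.

Call an edge $e$ of $G$ *selected* if $x_e\to y_e$ belongs to $F$. Fix $i\in I$, and let $e$ have an end in $V_i$. By feasibility at $x_e$ and $y_e$, the set $F$ contains the whole test of $e$ if $e$ is selected, and no arc of the test otherwise.

For $v\in V_i$, let $m_0(v)$ be 1 if $s_i\to v^0$ belongs to $F$, and 0 otherwise. For $1\le p\le d_i$, let $m_p(v)$ be the number of selected edges between $v$ and $V_j$, where $ij$ is the $p$-th edge at $i$. Feasibility at $v^{p-1}$ says that $m_{p-1}(v)=m_p(v)$. Feasibility at $s_i$ says that exactly one vertex $v_i\in V_i$ has $m_0(v_i)=1$. Therefore, for all $p$,
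$$m_p(v_i)=1\quad\text{and}\quad m_p(v)=0\ \text{ for } v\in V_i\setminus\{v_i\}. \tag{1}$$

Now let $ij$ be an edge of $H[I]$. By (1) for $i$, there is a selected edge $v_iw$ with $w\in V_j$. By (1) for $j$, we have $w=v_j$. Thus $v_iv_j\in E(G)$. $\square$

### 3.3 From networks to digraphs

A *chain of type $(p,q)$* from $u$ to $v$ has *joints* $w_0=u,w_1,\dots,w_{2\ell+2}=v$ and consists of $2\ell+2$ *segments*. Segment $i$ is the union of $p$ *forward* paths from $w_{i-1}$ to $w_i$ and $q$ *backward* paths from $w_i$ to $w_{i-1}$. Each of these paths has length two and its own middle vertex.

The arcs of a chain, and its vertices other than $u$ and $v$, are *private*. Private vertices are incident with no arcs outside the chain. A chain of type $(2,1)$ is *rigid*, and a chain of type $(c,0)$ is a *switch of capacity $c$*.

Let $S$ be a set of vertices and arcs. A segment is *intact* if $S$ contains none of its arcs, middle vertices or joints. A chain is *broken* if it has no intact segment.

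**Observation 8.** *A broken chain has at least $\ell$ private elements in $S$.*

*Proof.* The $2\ell$ segments other than the first and the last consist of private elements. Each element belongs to at most two segments. $\square$

In the next lemma, "active" means active in $D-S$. In particular, an arc that is missing from $D-S$ is not active.

**Lemma 9.** *Let $S$ be a mixed solution of a digraph $D$, and let $C$ be a chain in $D$ from $u$ to $v$. There is an integer $\varphi(C)$ such that the active arcs of $C$ contribute $\varphi(C)$ to out-degree minus in-degree at $u$, and $-\varphi(C)$ at $v$. If $C$ is not broken, then:*

- *$\varphi(C)=1$ when $C$ is rigid;*
- *$\varphi(C)\in\{0,c\}$ when $C$ is a switch of capacity $c$.*

*Proof.* Every vertex of $D$ has equally many incoming and outgoing active arcs. This includes deleted vertices, which have none. A middle vertex has one incoming and one outgoing arc, so both are active or neither is. We may therefore speak of active paths.

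Let $\varphi_i$ be the number of active forward paths in segment $i$ minus the number of active backward paths. Balance at the inner joint $w_i$ gives $\varphi_i=\varphi_{i+1}$. The common value $\varphi(C)$ satisfies the first claim.

Suppose that segment $i$ is intact. If $C$ is rigid, then this segment is strongly connected in $D-S$. All three of its paths are active, so $\varphi(C)=2-1=1$.

If $C$ is a switch and some path of segment $i$ is active, then $w_i$ reaches $w_{i-1}$ in $D-S$. All $c$ paths of the segment are present, so all of them are active. Hence $\varphi(C)\in\{0,c\}$. $\square$

*Proof of Lemma 6.* Start with the vertices of $N$ and add the following chains.

- For each fixed arc from $u$ to $v$, add one rigid chain from $u$ to $v$.
- For each optional arc $a$ from $u$ to $v$, add $c(a)$ rigid chains from $u$ to $v$, and one switch $C_a$ of capacity $c(a)$ from $v$ to $u$.

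This is the digraph $D=D(N,\ell)$. A rigid chain has $8\ell+7$ private vertices. A switch of capacity $c$ has $(2\ell+2)c+2\ell+1\le(4\ell+3)c$. It follows that $\ell\le n\le(12\ell+10)s\le22s\ell$. Every arc is incident with a middle vertex, which has degree two and two distinct neighbours. This gives the remaining structural claims.

For (a), let $F$ be feasible. For each $a\in F$, delete the $c(a)$ arcs of $C_a$ that leave its first joint $w_0$. For vertex deletion, delete the joint $w_1$ instead. A switch is acyclic, so any cycle that uses one of its arcs traverses it from end to end. Hence no arc of $C_a$ remains active.

Every rigid chain is strongly connected and untouched, so all its arcs are active. If $a\notin F$, then the ends of $C_a$ are strongly connected through a rigid chain, so all arcs of $C_a$ are active as well.

Each chain is thus entirely active or entirely inactive, and its private vertices are balanced. The chain of a fixed arc carries one unit. The chains of an optional arc $a$ together carry $c(a)$ units in the direction of $a$ if $a\in F$, and $c(a)-c(a)=0$ units otherwise. Feasibility of $F$ now gives balance at the vertices of $N$.

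For (b), let $S$ be a mixed solution and put
$$F=\{a : a\text{ is optional and }\varphi(C_a)=0\}.$$
Distinct chains have disjoint sets of private elements. By Observation 8, at most $\lfloor|S|/\ell\rfloor$ chains are broken. Hence at most $2\lfloor|S|/\ell\rfloor$ vertices of $N$ are ends of broken chains.

Let $v$ be any other vertex of $N$. By Lemma 9, the chain of each fixed arc at $v$ carries one unit. The chains of an optional arc $a$ at $v$ together carry $c(a)-\varphi(C_a)$ units in the direction of $a$. This is $c(a)$ if $a\in F$, and $0$ otherwise. Since the active arcs are balanced at $v$, the set $F$ is feasible at $v$. $\square$

## 4 Hardness on Restricted Inputs

The digraph $D(N,\ell)$ arises from the underlying graph of $N$ by replacing edges with two-terminal series-parallel graphs. It is therefore planar if $N$ is planar, and its treewidth is at most $\max\{\mathrm{tw}(N),2\}$. In each of the following proofs, we choose $\ell$ as in Corollary 7 with $\gamma=1$.

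*Proof of Theorem 2(1).* Consider 3-CNF formulas in which every clause has three distinct variables and every variable occurs in five clauses. For some constant $\eta>0$, it is NP-hard to distinguish satisfiable formulas of this kind from those in which every assignment violates at least an $\eta$ fraction of the clauses [9].

Given such a formula with $M$ clauses, let $H$ be its incidence graph. The class of a variable consists of its two truth values, and the class of a clause consists of its seven satisfying assignments. In $G$, join each assignment of a clause to the three truth values that it uses. Let $N$ be the network of Lemma 5 and let $D=D(N,\ell)$. The size of $N$ is at most $\kappa M$ for an absolute constant $\kappa$.

We first check the degrees. An optional arc of capacity $c$ contributes $4c$ to the degree in $D$ of each of its ends, and a fixed arc contributes 3. A truth value is used by at most four assignments of a given clause, so each $v^p$ has degree at most $4(4+4)=32$. The vertices $s_i,t_i$ have degree at most $31$, the vertices $x_e,y_e$ have degree $16$, and private vertices have degree at most $6$.

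If the formula is satisfiable, then $\mathrm{opt}(D)\le n^\varepsilon$ by Lemma 5(a) and Corollary 7.

Conversely, let $S$ be a mixed solution. Lemmas 6(b) and 5(b) give consistent choices on a set $I$ that omits at most $4|S|/\ell$ vertices of $H$. Give the variables in $I$ their chosen values, and set the others arbitrarily. A clause is satisfied whenever it and its three variables belong to $I$. Each omitted vertex affects at most five clauses, so at most $20|S|/\ell$ clauses are violated. In the negative case, this implies
$$|S|\ge\frac{\eta M\ell}{20}\ge\frac{\eta}{440\kappa}\,n .$$
We take $\delta=\eta/(440\kappa)$. $\square$

*Proof of Theorem 2(2).* We reduce from positive 1-in-3-SAT with a planar incidence graph, which is NP-complete [14].

Create a network on the variables, the clauses and one more vertex $r$. It has an optional arc $r\to x$ of capacity $3$ for each variable $x$; here we use that, by [14], every variable may be assumed to occur in exactly three clauses. It also has an optional unit-capacity arc $x\to C$ whenever $x$ occurs in $C$, and a fixed arc $C\to r$ for each clause $C$.

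Feasibility at a variable means that all or none of its four arcs are chosen. Feasibility at a clause means that exactly one of its variables is chosen. Feasibility at $r$ follows from feasibility everywhere else. Thus the network has a feasible set if and only if the formula has a 1-in-3 assignment.

We now make the network planar. Ignore the fixed arcs for the moment. Take a planar straight-line drawing of the incidence graph, place $r$ in general position, and draw its outgoing arcs as straight segments. There are polynomially many crossings, each between one arc of capacity 1 and one arc of capacity 3. Put a new vertex at each crossing, subdividing both arcs and keeping their capacities. Feasibility at this vertex reads
$$(z_1-z_2)+3(z_3-z_4)=0,$$
where $z_1,\dots,z_4\in\{0,1\}$ indicate which of the four incident arcs are chosen. This holds exactly when $z_1=z_2$ and $z_3=z_4$, so each subdivided arc is chosen entirely or not at all.

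The resulting plane graph is connected. Replace each fixed arc $C\to r$ by a directed path of new fixed arcs, running parallel to an undirected path from $C$ to $r$ in this graph. This preserves planarity and changes no balance condition. Corollary 7 completes the proof. $\square$

*Proof of Theorem 2(3).* Bin Packing with sizes in unary is W[1]-hard when parameterized by the number $b$ of bins [11]. Let the item sizes be $a_1,\dots,a_q$ and let the bin capacity be $B$. By adding items of size one, we may assume that $\sum_i a_i=bB$.

Create a vertex for each item, a vertex for each bin, and a vertex $r$. Add $a_i$ fixed arcs from $r$ to item $i$, and $B$ fixed arcs from each bin to $r$. Add an optional arc of capacity $a_i$ from item $i$ to each bin.

A set of optional arcs is feasible if and only if it assigns every item to exactly one bin and fills every bin exactly. The bins and $r$ form a vertex cover, so the network has treewidth at most $b+1$. The same bound holds for $D(N,\ell)$, and the claim follows from Corollary 7. $\square$

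## 5 Approximation Algorithm

In Directed Subset Feedback Arc Set we are given a digraph $D$, a set $B\subseteq A(D)$ and positive integer arc weights $w$. A *$B$-feedback set* is a set of arcs that meets every cycle containing an arc of $B$. The goal is to find one of minimum weight. We use two known results.

**Theorem 10** (Even, Naor, Schieber and Sudan [8]). *Weighted Directed Subset Feedback Arc Set has a polynomial-time $O(\log n\log\log n)$-approximation.*

**Theorem 11** (Chitnis, Cygan, Hajiaghayi and Marx [4]). *Unweighted Directed Subset Feedback Arc Set is fixed-parameter tractable in the solution size.*

Theorem 10 also applies to multigraphs. Merge parallel arcs that agree on membership in $B$, add up their weights, and subdivide the merged arcs. This gives an equivalent simple instance with $O(n^2)$ vertices. By replacing each arc $a$ with $w(a)$ parallel copies, Theorem 11 finds a minimum-weight $B$-feedback set in FPT time, parameterized by its weight.

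Let $D$ be an instance of ESCAD. If $D$ is acyclic, we return the empty set. Otherwise, we compute a balanced set $Z\subseteq A(D)$ of maximum size. As observed in [7], this is a minimum-cost flow problem: take an optimal integral circulation in which every arc has capacity 1 and cost $-1$.

Partition $Z$ into a family $\mathcal C$ of cycles, and put $B=A(D)\setminus Z$. Give each arc of $B$ weight 1, and each arc of a cycle $C\in\mathcal C$ weight $|C|$. All weights are at most $L$.

**Lemma 12.** *From any $B$-feedback set $Y$, one can compute in polynomial time a solution of ESCAD of size at most $w(Y)$.*

*Proof.* Let $X$ be the union of $Y\cap B$ and all cycles of $\mathcal C$ that meet $Y$. Then $Y\subseteq X$ and $|X|\le w(Y)$. No arc of $B$ is active in $D-X$. The set $Z\setminus X$ is a union of arc-disjoint cycles, so it is balanced and all its arcs are active. Hence $D-X$ is good. $\square$

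**Lemma 13.** *There is a $B$-feedback set of weight at most $2L\cdot\mathrm{opt}(D)$.*

*Proof.* Let $X$ be an optimal solution and let $K$ be the set of active arcs of $D-X$. Put $Y=X\cup(K\cap B)$. A cycle that avoids $X$ is contained in $K$. If it has an arc in $B$, then it meets $K\cap B$. Thus $Y$ is a $B$-feedback set.

Since $K$ is balanced, the choice of $Z$ gives $|K|\le|Z|$. Hence
$$|K\cap B|=|K\setminus Z|\le|Z\setminus K|.$$
Every cycle of $\mathcal C$ that avoids $X$ is contained in $K$. The cycles of $\mathcal C$ are arc-disjoint, so at most $|X|$ of them meet $X$. Therefore $|Z\setminus K|\le L|X|$, and
$$w(Y)\le L|X|+|K\cap B|\le2L|X|. \qquad\square$$

*Proof of Theorem 3.* By Lemma 13, the instance $(D,B,w)$ has optimum at most $2L\cdot\mathrm{opt}(D)$. Solve it approximately with Theorem 10 or exactly with Theorem 11, and apply Lemma 12. Neither algorithm needs to know $L$. $\square$

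## 6 Concluding remarks

Unless $\mathrm{FPT}=\mathrm{W}[1]$, the best approximation ratio for ESCAD is $n^{1\pm o(1)}$, and FPT time does not improve the exponent. By Theorem 3, long cycles are necessary for such a lower bound.

Two parameterizations are not covered by our reductions. The rigid chains contain many arc-disjoint cycles, so we learn nothing about the parameterization by feedback arc set number, which is also raised in [1]. The instances in Theorem 1 have unbounded degree, and those in Theorem 2(1) have unbounded optimum. It would be interesting to know whether ESCAD is fixed-parameter tractable, or at least FPT-approximable, in the solution size plus the maximum degree.
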